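\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\res}{\mathbin\upharpoonright}
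\newcommand{\forces}{\Vdash}
\newcommand{\pow}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}

\numberwithin{equation}{section}

\begin{document}
\title[A prescribed lattice of fresh subsets of $\aleph_\omega$]
      {Adding a prescribed lattice of fresh subsets to $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a measurable cardinal and a countable well-founded lattice $L$ with a
largest element, we construct generic extensions $V_1\subseteq V_2$ which agree
on cardinals, cofinalities and bounded subsets of $\aleph_\omega$, such that
$V_2$ arises from $V_1$ by adding an $\omega$-sequence to $\aleph_\omega$ and
the models of ZFC between them form a copy of $L$. The case $|L|=2$ is a theorem
of Gitik and Golshani. We then show in ZFC that this range of lattices is
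optimal: if the subsets of $\aleph_\omega$ in such a pair generate only
countably many models over $V_1$, then these models form a well-founded lattice
with a largest element.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $N$ be a set-generic extension of a transitive model $M$ of ZFC. Write
$\Int(M,N)$ for the collection of transitive models of ZFC between $M$ and $N$,
ordered by inclusion. Its members are the models $M[X]$, where $X\in N$ is a set
of ordinals \cite[Lemma 15.43]{Jech}. Thus $N$ is a minimal extension of $M$
exactly when $\Int(M,N)$ has two elements. For a cardinal $\kappa$, put
\[
 \cD_\kappa(M,N)=\{M[X]:X\in\pow(\kappa)^N\}.
\]
If $M$ and $N$ have the same bounded subsets of $\kappa$, then every new subset
of $\kappa$ is \emph{fresh}, that is, its proper initial segments are in $M$. In
this case $\cD_\kappa(M,N)$ is the degree structure of the fresh sets.

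For Prikry forcing with a normal measure, $\Int(M,N)$ is isomorphic to
$\pow(\omega)/\mathrm{fin}$, by Gitik, Kanovei and Koepke \cite{GKK}; see
\cite{BG,BTW} for related forcings. Minimal extensions of Prikry type were found
by Koepke, R\"asch and Schlicht \cite{KRS} and by Yang \cite{Yang}. Gitik and
Golshani \cite{GG} recently obtained a minimal extension at $\aleph_\omega$ from
one measurable cardinal. For degrees of constructibility, the step from minimal
degrees to prescribed lattices was taken by Adamowicz \cite{Adamowicz} and
Farrington \cite{Farrington}, among others, using perfect sets and Suslin trees.
In this paper we take that step for fresh subsets of $\aleph_\omega$, and we
determine exactly which countable structures occur.

\begin{theorem}\label{thm:main}
Assume $\kappa$ is a measurable cardinal and $L$ is a countable well-founded
lattice with a largest element. Then $V$ has generic extensions
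$V_1\subseteq V_2$ such that:
\begin{enumerate}
\item $V_1$ and $V_2$ agree on cardinals, on cofinalities and on bounded subsets
of $\kappa$;
\item $\kappa$ is $\aleph_\omega$ in both models;
\item $V_2=V_1[c]$ for an increasing $\omega$-sequence $c$ cofinal in $\kappa$;
\item $\Int(V_1,V_2)=\cD_\kappa(V_1,V_2)\cong L$.
\end{enumerate}
\end{theorem}

For $|L|=2$ this is the main theorem of \cite{GG}. Every finite lattice is
covered, distributive or not, and so is every countable successor ordinal. The
large cardinal hypothesis is optimal when $|L|>1$: without an inner model with a
measurable cardinal, the Dodd--Jensen covering lemma would cover $c$ by a set of
size $\aleph_1$ from $V_1$, and (1) would give $c\in V_1$. The construction also
works at every $\aleph_\alpha$ with $\alpha<\kappa$ of cofinality $\omega$
(Remark~\ref{rem:other}).

The proof does not use the results of \cite{GG}, but it takes from there the
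idea of interleaving two Prikry sequences, one of which marks the collapses
while the other is withheld from $V_1$. As in \cite{KRS}, later points encode
earlier ones, and the analysis of intermediate models follows the outline of
\cite{GKK}. Guiding generics, and the alteration of a generic on a small set,
are techniques of Woodin; see \cite{Cummings,Gitik}. The new ingredient is that
the encoding is done by Cohen functions of several variables, rather than by a
family of normal measures. A group of points can then jointly encode information
that none of them carries alone. This is what produces nondistributive lattices.

Our second result is the converse. It uses no assumption on cardinal arithmetic
or on inner models.

\begin{theorem}\label{thm:converse}
Assume $V_2$ is a generic extension of $V_1$ and clauses \textup{(1)--(3)} of
Theorem~\ref{thm:main} hold. If $\cD_\kappa(V_1,V_2)$ is countable in $V_2$,
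then it is a well-founded lattice with a largest element.
\end{theorem}

For example, the orders $1+\omega^*$ and $\mathbb Q\cap[0,1]$ never occur,
although Jech realized the first as the degrees of constructibility of sets of
ordinals (see \cite{Farrington}). A restriction of a similar kind for the
degrees of reals is due to Lubarsky \cite{Lubarsky}. The proof of
Theorem~\ref{thm:converse} uses pcf theory to attach to each proper inclusion of
models a function which is canonical modulo an ultrafilter, and then
diagonalizes over these functions.

We realize some uncountable lattices as well (Theorem~\ref{thm:scheme}), but we
do not classify them. GCH fails below $\aleph_\omega$ in the models of
Theorem~\ref{thm:main}, and we do not know whether a nondistributive lattice can
occur under GCH.

We shall use the following standard fact. Given an ordinal $\theta$, there is a
set of ordinals $z\in V_1$ such that, for all $X,Y\subseteq\theta$ in $V_2$,
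\begin{equation}\label{eq:abs}
 Y\in V_1[X]\iff Y\in\mathrm L[z,X].
\end{equation}
A code for a large enough rank initial segment of $V_1$ will do. So this
relation is absolute between intermediate models.

\section{Forcing a prescribed lattice using one measurable cardinal}

In this section we prove Theorem~\ref{thm:main}. We first represent the lattice
by a closure operator on $\omega$. We then build a forcing whose intermediate
models correspond to the closed sets.

\subsection{Coding schemes}
Let $\Ev$ be the set of even natural numbers.

\begin{definition}
A \emph{scheme} consists of even numbers $0=m_0=m_1<m_2<\cdots$, which determine
\emph{blocks} $B_n=[m_n,m_{n+1})$, and a function $\phi$ which assigns to each
nonempty $d\subseteq B_n$ a set $\phi(d)\subseteq m_n$. A set
$E\subseteq\omega$ is \emph{closed} if $\Ev\subseteq E$ and
$\phi(d)\subseteq E$ whenever $d\subseteq E$ is in the domain of $\phi$. Let
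$\cL(\phi)$ be the set of closed sets modulo finite differences, ordered by
almost inclusion $\subseteq^*$.
\end{definition}

Note that $B_0=\varnothing$. Our goal is the following more general statement.

\begin{theorem}\label{thm:scheme}
Assume $\kappa$ is measurable and $\phi$ is a scheme. Then the conclusion of
Theorem~\ref{thm:main} holds with $\cL(\phi)$ in place of $L$.
\end{theorem}

For instance, if $\phi$ is constantly $\varnothing$, we obtain
$\pow(\omega)/\mathrm{fin}$.

\begin{lemma}\label{lem:lattice}
Every countable well-founded lattice $L$ with a largest element is isomorphic to
$\cL(\phi)$ for some scheme $\phi$.
\end{lemma}
\begin{proof}
Write $L$ as the union of finite sets $L_1\subseteq L_2\subseteq\cdots$ which
are closed under meets and contain the extreme elements $0$ and $1$. Let
$|B_n|=2|L_n|$ for $n\geq1$. Choose $\lab:\omega\to L$ which is $0$ on $\Ev$ and
maps the odd members of $B_n$ onto $L_n$. For $a\in L$ put
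$E_a=\{i:\lab(i)\leq a\}$. Each label occurs infinitely often, so
$E_a\subseteq^*E_b$ iff $a\leq b$.

For $n\geq1$ and nonempty $d\subseteq B_{n+1}$, let $a_n(d)$ be the least member
of $L_n$ which is above the labels of all members of $d$, and put
$\phi(d)=E_{a_n(d)}\cap B_n$. For $d\subseteq B_1$ put $\phi(d)=\varnothing$. If
$a\in L_k$, then $E_a\cup m_{k+1}$ is closed, since $a_n(d)\leq a$ whenever
$n\geq k$ and $d\subseteq E_a\cap B_{n+1}$.

Conversely, let $E$ be closed and put $b_n=a_n(E\cap B_{n+1})$. Then
\[
 E_{b_n}\cap B_n\subseteq E\qquad\text{and}\qquad
 E\cap B_{n+1}\subseteq E_{b_n}.
\]
Some $i\in B_{n+1}$ has label $b_{n+1}$. The first inclusion, at $n+1$, puts $i$
in $E$, and the second then gives $b_{n+1}\leq b_n$. As $L$ is well-founded,
$b_n$ has an eventual value $b$, and $E=^*E_b$.
\end{proof}

\subsection{A coherent system of guiding generics}
Fix a scheme $\phi$ and a normal measure $U$ on $\kappa$. After forcing with
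$\Add(\kappa^+,1)$, which adds no subsets of $\kappa$, we may assume
$2^\kappa=\kappa^+$.

For finite $e\subseteq\omega$, let $[\kappa]^e$ be the set of increasing
functions from $e$ into the inaccessibles below $\kappa$. A property holds for
\emph{almost all} $x\in[\kappa]^e$ if, for some $A\in U$, it holds whenever
$\ran(x)\subseteq A$. By Rowbottom's theorem this defines a $\kappa$-complete
ultrafilter $U^e$, the Fubini power of $U$. We use three standard facts about an
arbitrary function $g$ on $[\kappa]^e$.
\begin{enumerate}
\item[(N1)] If $i\in e$ and $g(x)\in V_{x(i)}$ for almost all $x$, then $g$
agrees almost everywhere with a function of $x\res i$.
\item[(N2)] If $i\in e$ and $g(x)$ does not depend on $x(i)$, then
$g(x)\neq x(i)$ for almost all $x$.
\item[(N3)] There are $d\subseteq e$ and $A\in U$ such that, for $x,y$ with
range in $A$, $g(x)=g(y)$ iff $x\res d=y\res d$.
\end{enumerate}
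Here (N3) is the canonical Ramsey theorem of Erd\H os and Rado in its form for
normal measures; see \cite{GKK}.

For inaccessibles $\nu<\rho$, let $\A(\nu,\rho)$ be the poset of partial
functions from $V_\rho$ to $V_\nu$ of size at most $\nu$. It is $\nu^+$-closed
and $(2^\nu)^+$-Knaster. Suppose $n\geq1$ and $x\in[\kappa]^e$, where
$\Ev\cap B_n\subseteq e\subseteq B_n$. Let $\nu_0<\dots<\nu_{k-1}$ be the values
of $x$ at even arguments, put $\nu_k=\kappa$, and define
\[
 \Q(x)=\A(\nu_0,\kappa)\times\prod_{i<k}\Col(\nu_i^+,<\nu_{i+1}).
\]
For the empty block put $\Q(\varnothing)=\Col(\omega_1,<\kappa)$. The poset
$\Q(x)$ depends only on $x\res\Ev$. If $\rho<\kappa$ is an inaccessible above
$\ran(x)$, then $\Q(x)\cap V_\rho$ is the same product with $\rho$ in place of
$\kappa$, and it is a regular suborder of $\Q(x)$. In all these posets,
compatible conditions have their coordinatewise union as greatest lower bound.

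\begin{definition}
Order the functions $f$ on $[\kappa]^e$ with $f(x)\in\Q(x)$ by comparing them
almost everywhere. A \emph{guiding generic} on $[\kappa]^e$ is an upward closed
set $K$ of such functions with the following properties.
\begin{enumerate}
\item Any $\kappa$ members of $K$ have a common lower bound in $K$.
\item If $R_x\subseteq\Q(x)$ is dense open for every $x$, then there is $f\in K$
with $f(x)\in R_x$ for almost all $x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:guides}
There are guiding generics $K^E_s$ on $[\kappa]^{E\cap B_n}$, for $E$ closed,
$n\geq1$ and $s\in[\kappa]^{E\cap m_n}$, such that for every
$s\in[\kappa]^{m_n}$:
\begin{enumerate}
\item if $f\in K^E_{s\res E}$, then $x\mapsto f(x\res E)$ is in $K^\omega_s$;
\item there is $f\in K^\omega_s$ such that, for almost all $x$, the
$\A$-coordinate of $f(x)$ maps $x\res d$ to $s\res\phi(d)$ for every nonempty
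$d\subseteq B_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $n$ and renumber $B=B_n$ as $\{0,\dots,2k-1\}$. The letter $e$ will range
over the subsets of $B$ containing its even members. Let $j:V\to M$ be the
ultrapower by $U^B$. Put $\kappa_i=[x\mapsto x(i)]$ for $i<2k$ and
$\kappa_{2k}=j(\kappa)$, so that $\kappa_0=\kappa$. Let $M^e\prec M$ consist of
the objects represented by functions of $x\res e$. It is isomorphic to the
ultrapower by $U^e$, includes $V_\kappa\cup\{\kappa\}$, and is closed under
$\kappa$-sequences. The function $x\mapsto\Q(x)$ represents
$\R=\R_0\times\dots\times\R_{k-1}$, where, in $M$,
\[
 \R_0=\A(\kappa,\kappa_{2k})\times\Col(\kappa^+,<\kappa_2),\qquad
 \R_i=\Col(\kappa_{2i}^+,<\kappa_{2i+2})\quad(0<i<k).
\]
Call a filter on one of these posets \emph{$M^e$-generic} if its intersection
with $M^e$ meets every dense open set belonging to $M^e$. We first find a filter
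on $\R$ which is $M^e$-generic for all $e$ at once.

The poset $\R_0$ is $\kappa^+$-closed in $V$ and $\kappa_2$-c.c.\ in $M$. Its
antichains in $M$ lie in $V^M_{j(\kappa)}$, which has size $\kappa^+$. So there
is an $M$-generic filter $g_0\subseteq\R_0$ in $V$. By (N1), $M^e\cap\kappa_2$
is an ordinal, namely $\kappa_2$ if $1\in e$ and $\kappa_1$ otherwise. Hence
\begin{equation}\label{eq:antichain}
 \text{an antichain of $\R_0$ which belongs to $M^e$ is a subset of $M^e$.}
\end{equation}
Therefore $g_0$ is $M^e$-generic. Let $g\subseteq\Col(\kappa^+,<\kappa_2)^M$ be
its second factor.

Let $0<i<k$. By (N1), each $r\in g$ has the form $[x\mapsto f_r(x(0),x(1))]$.
Put
\[
 r^{(i)}=[x\mapsto f_r(x(2i),x(2i+1))]\in\R_i,
\]
and let $g_i$ be the filter generated by these conditions. To see that $g_i$ is
$M^e$-generic, let $Z\in M^e$ be a maximal antichain of $\R_i$. By the chain
condition and (N1),
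\[
 Z=\bigl[x\mapsto Z\bigl(x\res(e\cap2i),x(2i),x(2i+1)\bigr)\bigr],
\]
where the last argument is a dummy if $2i+1\notin e$. We may assume that every
value $Z(y,\nu,\eta)$ is a maximal antichain of $\Col(\nu^+,<\kappa)$. For each
fixed $y$, the function $x\mapsto Z(y,x(0),x(1))$ represents a maximal antichain
of $\Col(\kappa^+,<\kappa_2)^M$. Let $r_y$ be its member in $g$. There are at
most $\kappa$ values of $y$, so $r=\bigcup_yr_y\in g$. If $2i+1\notin e$, then
all these antichains are in $M^{\Ev\cap B}$. By \eqref{eq:antichain} so is each
$r_y$, and hence so is $r$. In that case, by (N1), $f_r$ can be taken to depend
only on its first argument. In both cases, then, $r^{(i)}\in M^e$. By the Fubini
property, $r^{(i)}$ extends a member of $Z$, as required.

In $M$, the product $\R_0\times\dots\times\R_{i-1}$ is $\kappa_{2i}$-c.c.\ and
$\R_i$ is $\kappa_{2i}^+$-closed. By Easton's lemma, applied over the transitive
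collapse of $M^e$, the filter $K=g_0\times\dots\times g_{k-1}$ is $M^e$-generic
for every $e$.

We now alter $K$ at finitely many points. Let $h:V^M_{j(\kappa)}\to V_\kappa$ be
the union of the $\A$-coordinates of the members of $K$. For nonempty
$d\subseteq B$ put $z_d=[x\mapsto x\res d]$. Let $E$ be closed, $e=E\cap B$ and
$s\in[\kappa]^{E\cap m_n}$. Let $\pi^E_s$ be the automorphism of $\R$ which, for
each nonempty $d\subseteq e$, interchanges the two possible values $h(z_d)$ and
$s\res\phi(d)$ at the argument $z_d$. This makes sense because
$\phi(d)\subseteq E$. Since $\pi^E_s\in M^e$, the filter $\pi^E_s[K\cap M^e]$ is
generic over $M^e$. Let $K^E_s$ be the set of functions on $[\kappa]^e$
representing its members. It is a guiding generic, because $\R$ is
$\kappa^+$-closed and $M^e$ is closed under $\kappa$-sequences.

Clause (2) holds by the choice of $\pi^\omega_s$. For (1), let
$s\in[\kappa]^{m_n}$ and $r\in K\cap M^e$. The domain of the $\A$-coordinate of
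$r$ belongs to $M^e$ and has size at most $\kappa$, so it is a subset of $M^e$.
By (N2) it contains no $z_d$ with $d\not\subseteq e$. Hence
$\pi^E_{s\res E}(r)=\pi^\omega_s(r)$.
\end{proof}

\subsection{The forcing notion and its basic properties}
Throughout this subsection $E$ is a fixed closed set, and $K_s$ means $K^E_s$.
For $n\geq1$ let $\Sigma_n=[\kappa]^{E\cap m_n}$; its members are said to have
\emph{length} $n$. For $s\in\Sigma_n$ put
\[
 \Ss(s)=\prod_{l<n-1}\bigl(\Q(s\res B_l)\cap V_{s(m_{l+1})}\bigr)
        \times\Q(s\res B_{n-1}).
\]
This poset is $\sigma$-closed and depends only on $s\res\Ev$. If
$x\in[\kappa]^{E\cap B_n}$ lies above $s$ and has least value $\nu$, then
\begin{equation}\label{eq:factor}
 \Ss(s\cup x)=(\Ss(s)\cap V_\nu)\times\Q(x).
\end{equation}
The first factor has size $\nu$ and the second is $\nu^+$-closed.

\begin{definition}
A \emph{stem} is a pair $\sigma=(s,q)$ with $s\in\Sigma_n$ for some $n\geq1$ and
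$q=\langle q_l:l<n\rangle\in\Ss(s)$. An \emph{upper part} is a pair $u=(A,F)$,
where $A\in U$ and $F$ is a function on $\bigcup_{n\geq2}\Sigma_n$ such that for
every $s\in\Sigma_n$:
\begin{itemize}
\item $F(s\cup x)\in\Q(x)$ for all $x\in[\kappa]^{E\cap B_n}$ above $s$;
\item $x\mapsto F(s\cup x)$ agrees almost everywhere with a member of $K_s$.
\end{itemize}
A condition in $\Pp_E$ is a pair $p=(\sigma,u)=(s,q,u)$ of a stem and an upper
part. If $s$ has length $n$, then $p$ \emph{allows} a stem $(t,r)$ of length
$n'\geq n$ when
\begin{itemize}
\item $s\subseteq t$ and $\ran(t\setminus s)\subseteq A$;
\item $r_l\leq q_l$ for $l<n$, and $r_l\leq F(t\res m_{l+1})$ for $n\leq l<n'$.
\end{itemize}
We put $p'\leq p$ if $p$ allows every stem which $p'$ allows.
\end{definition}

If $p=(s,q,u)$ allows $(t,r)$, then $(t,r,u)\leq p$. In this case the weakest
choice of $r$ for the given $t$ is
$q^\frown\langle F(t\res m_{l+1}):n\leq l<n'\rangle$. We denote the resulting
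condition, with upper part $u$, by $p[t]$, and call it an \emph{$\ell$-step
minimal extension} of $p$, where $\ell=n'-n$. For each $\ell$, the condition
$p[t]$ exists for almost all choices of $t\setminus s$, and the $\ell$-step
minimal extensions are predense below $p$.

\begin{lemma}[Fusion]\label{lem:fusion}
Assume that fewer than $\kappa$ upper parts are assigned to each stem. Then
there is an upper part $v$ such that $(\sigma,v)\leq(\sigma,u)$ whenever $u$ is
assigned to $\sigma$. In particular, conditions with the same stem are
compatible, and $\Pp_E$ is $\kappa^+$-c.c.
\end{lemma}
\begin{proof}
At most $\kappa$ upper parts $u=(A_u,F_u)$ are involved. For each
$t\in\bigcup_n\Sigma_n$ choose $f_t\in K_t$ below all the functions
$x\mapsto F_u(t\cup x)$. For each stem $\sigma$ choose $A_{\sigma,t}\in U$ such
that, for all $u$ assigned to $\sigma$, we have $A_{\sigma,t}\subseteq A_u$ and
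$f_t(x)\leq F_u(t\cup x)$ whenever $\ran(x)\subseteq A_{\sigma,t}$. Put
\[
 A=\{\rho:\rho\in A_{\sigma,t}\text{ for all }\sigma,t\in V_\rho\},\qquad
 F(t\cup x)=f_t(x),\qquad v=(A,F).
\]
Consider a stem allowed by $(\sigma,v)$. If $x$ is one of its new blocks and $t$
is the part before $x$, then $\sigma,t\in V_\nu$, where $\nu$ is the least value
of $x$. So $\ran(x)\subseteq A_{\sigma,t}$, and the stem is allowed by
$(\sigma,u)$.
\end{proof}

\begin{lemma}[Strong Prikry property]\label{lem:strong}
Assume $D\subseteq\Pp_E$ is dense open. Then there is an upper part $v$ such
that, for every $s$, the following set is dense open in $\Ss(s)$:
\[
 \{q:\text{for some $\ell$, all $\ell$-step minimal extensions of $(s,q,v)$ are
 in $D$}\}.
\]
\end{lemma}
\begin{proof}
Let $D^0$ be the set of stems of members of $D$. Let $D^{\ell+1}$ be the set of
stems $\sigma$ such that, for some $u$, all one-step minimal extensions of
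$(\sigma,u)$ have stems in $D^\ell$. Each $D^\ell$ is closed under strengthening
the second coordinate. Assign to each stem witnesses for all the sets $D^\ell$
to which it belongs, and let $v$ be given by Lemma~\ref{lem:fusion}. By
induction on $\ell$, if $\sigma\in D^\ell$, then all $\ell$-step minimal
extensions of $(\sigma,v)$ are in $D$. Put $D^\infty=\bigcup_\ell D^\ell$, and
call $(s,q)$ \emph{bad} if there is no $q'\leq q$ with $(s,q')\in D^\infty$. It
is enough to show that no stem is bad.

Let $(s,q)$ be bad. For a block $x$ above $s$ with least value $\nu$, let $R_x$
be the set of $r\in\Q(x)$ such that, for every $q'\in\Ss(s)\cap V_\nu$, either
$(s\cup x,(q',r))\in D^\infty$, or $(s\cup x,(q',r'))\notin D^\infty$ for all
$r'\leq r$. By \eqref{eq:factor}, $R_x$ is dense open. Choose $f\in K_s$ with
$f(x)\in R_x$ almost everywhere.

We claim that $(s\cup x,(q,f(x)))$ is bad for almost all $x$. Otherwise, for
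almost all $x$ there are $q_x\leq q$ in $\Ss(s)\cap V_\nu$ and $\ell_x$ with
$(s\cup x,(q_x,f(x)))\in D^{\ell_x}$. By (N1), the pair $(q_x,\ell_x)$ has a
constant value $(q',\ell)$ almost everywhere. Then $(s,q')\in D^{\ell+1}$, a
contradiction.

So each bad stem $\sigma$ has an upper part $u$ such that all one-step minimal
extensions of $(\sigma,u)$ have bad stems. By fusion, a single upper part $w$
works for all bad $\sigma$. By induction on length, if $\sigma$ is bad, then
every stem allowed by $(\sigma,w)$ is bad. This is impossible, since
$(\sigma,w)$ has an extension in $D$.
\end{proof}

\begin{corollary}[Prikry property]\label{cor:prikry}
For each sentence $\psi$ of the forcing language there is an upper part $v$ such
that $\{q:(s,q,v)\text{ decides }\psi\}$ is dense open in $\Ss(s)$ for every
$s$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:strong} to the set of conditions deciding $\psi$, and let
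$(A,F)$ be the resulting upper part. Suppose that all $\ell$-step minimal
extensions of $(\sigma,(A,F))$ decide $\psi$. By Rowbottom's theorem we can
shrink $A$ to $A_\sigma\in U$ so that they all decide it in the same way. Then
$(\sigma,(A_\sigma,F))$ decides $\psi$. Now apply fusion.
\end{proof}

We next characterize genericity, in the style of Mathias. In an outer model, let
$c$ be an increasing map from $E$ into the $V$-inaccessibles below $\kappa$, and
let $\vec H=\langle H_n:n<\omega\rangle$, where $H_n$ is a filter on
$\Q(c\res B_n)\cap V_{c(m_{n+1})}$. Put $c_n=c\res m_n$ and
$H^n=H_0\times\dots\times H_{n-1}$, a filter on $\Ss(c_n)\cap V_{c(m_n)}$. The
pair $(c,\vec H)$ \emph{obeys $(A,F)$ from $n$} if $c(i)\in A$ for all
$i\in E\setminus m_n$ and $F(c_{l+1})\in H_l$ for all $l\geq n$. It is a
\emph{generic pair} if every $H^n$ is generic over $V$ and every upper part in
$V$ is obeyed from some $n$. Put
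\[
 G(c,\vec H)=\{(c_n,q,u):n\geq1,\ q\in H^n,\ (c,\vec H)\text{ obeys $u$ from
 $n$}\}.
\]

\begin{lemma}\label{lem:mathias}
\begin{enumerate}
\item Assume $(c,\vec H)$ is a generic pair and $\beta<\kappa$. Assume that in
$V$ we are given dense sets $D_{s,\xi}\subseteq\Ss(s)$ for all $s$ and all
$\xi<\beta$. Then for all large $n$, $H^n$ meets every $D_{c_n,\xi}$.
\item The $\Pp_E$-generic filters over $V$ are exactly the sets $G(c,\vec H)$
for generic pairs $(c,\vec H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $s,\xi$ and $q\in\Ss(s)$ fix an extension of $q$ in $D_{s,\xi}$.
For almost all $\rho$, the set $V_\rho$ is closed under this choice. Then
$D_{s,\xi}\cap V_\rho$ is dense in $\Ss(s)\cap V_\rho$ for all $s\in V_\rho$ and
$\xi<\beta$. For large $n$, $c(m_n)$ is such a $\rho$.

(2) Let $(c,\vec H)$ be a generic pair. A condition is in $G(c,\vec H)$ iff for
all large $n$ it allows a stem $(c_n,r)$ with $r\in H^n$. So $G(c,\vec H)$ is
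upward closed. Given two of its members, fuse their upper parts into $v$. For
large $n$, the pair obeys $v$ from $n$, and both conditions allow a common stem
$(c_n,r)$ with $r\in H^n$. Then $(c_n,r,v)\in G(c,\vec H)$ extends both.

Let $D$ be dense open and take $v$ from Lemma~\ref{lem:strong}. By (1) there are
$n$, $q\in H^n$ and $\ell$ such that $p=(c_n,q,v)\in G(c,\vec H)$ and all
$\ell$-step minimal extensions of $p$ are in $D$. Then
$p[c_{n+\ell}]\in G(c,\vec H)\cap D$.

Conversely, let $G$ be generic. Let $c$ be the union of the first coordinates of
its members. Let $H_l$ be generated by the $q_l$ for $(s,q,u)\in G$ of length
greater than $l+1$. Then $G\subseteq G(c,\vec H)$. Each $H^n$ is generic,
because $q$ may be strengthened freely in any condition. For each $u$, the
conditions $(\sigma,v)$ with $(\sigma,v)\leq(\sigma,u)$ are dense, so $u$ is
obeyed from some point. Thus $(c,\vec H)$ is a generic pair, and
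$G=G(c,\vec H)$ since generic filters are maximal.
\end{proof}

\begin{lemma}\label{lem:extension}
Assume $G=G(c,\vec H)$ is $\Pp_E$-generic over $V$.
\begin{enumerate}
\item Every bounded subset of $\kappa$ in $V[G]$ belongs to some $V[H^n]$.
\item In $V[G]$, $c(2i)=\aleph_{2i+2}$ for all $i$, and $\kappa=\aleph_\omega$.
\item If $y\in V[G]$ is an $\omega$-sequence of ordinals, then there is
$\langle g_i,k_i:i<\omega\rangle\in V$ with $y(i)=g_i(c\res k_i)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\dot a$ name a subset of $\beta<\kappa$. By Corollary~\ref{cor:prikry}
and fusion, there is $v$ such that, for all $s$ and $\xi<\beta$, the set of $q$
for which $(s,q,v)$ decides $\xi\in\dot a$ is dense in $\Ss(s)$. By
Lemma~\ref{lem:mathias}, for large $n$,
\[
 \dot a[G]=\{\xi<\beta:(\exists q\in H^n)\ (c_n,q,v)\forces\xi\in\dot a\}.
\]

(2) Let $\nu=c(2i)$ and $m_n>2i$. The poset for $H^n$ is a finite product of
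$\nu$-Knaster posets and $\nu^+$-closed posets. So it preserves $\nu$ and
$\nu^+$, by Easton's lemma, and it also preserves $\omega_1$. By (1), these
remain cardinals in $V[G]$. All other uncountable cardinals below
$\sup\ran(c)=\kappa$ are collapsed by $\vec H$.

(3) Let $\dot y$ be a name and $(s,q,u)$ a condition. Apply
Lemma~\ref{lem:strong} to each of the dense open sets deciding some $\dot y(i)$,
and fuse the resulting upper parts with $u$ into $v$. As $\Ss(s)$ is
$\sigma$-closed, there are $q'\leq q$ and integers $\ell_i$ such that every
$\ell_i$-step minimal extension $p[t]$ of $p=(s,q',v)$ forces a value $g_i(t)$
for $\dot y(i)$. If $s$ has length $n$, then $p$ forces the conclusion with
$k_i=m_{n+\ell_i}$.
\end{proof}

\subsection{The models generated by subsets of $\kappa$}
Let $\Pp=\Pp_\omega$, and fix a $\Pp$-generic filter $G=G(c,\vec H)$. Put
\[
 V_1=V[c\res\Ev,\vec H],\qquad V_2=V[G]=V_1[c].
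\]
Let $E$ be closed and let $u=(A,F)$ be an upper part for $\Pp_E$. By
Lemma~\ref{lem:guides}(1), $\hat u=(A,\,t\mapsto F(t\res E))$ is an upper part
for $\Pp$. Hence $(c\res E,\vec H)$ is a generic pair for $\Pp_E$. Let $G_E$ be
the corresponding generic filter, and put
\[
 W_E=V[G_E]=V_1[c\res E].
\]
Directly from the definitions,
\begin{equation}\label{eq:lift}
 (s,q,\hat u)\forces_{\Pp}(s\res E,q,u)\in\dot G_E.
\end{equation}
Since $c$ is eventually in every member of $U$, a diagonal intersection gives
the following. If sets $A_s\in U$ are given in $V$ for all finite increasing
sequences $s$, then
\begin{equation}\label{eq:diag}
 \text{for all large $i$, we have $c(l)\in A_{c\res i}$ for all $l\geq i$.}
\end{equation}

\begin{lemma}\label{lem:decode}
Assume $I\subseteq\omega$ is in $V$ and $E$ is the least closed set including
$I$. Then $V_1[c\res I]=W_E$.
\end{lemma}
\begin{proof}
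Let $h_n$ be the union of the $\A$-coordinates of $H_n$. The functions in
Lemma~\ref{lem:guides}(2) form an upper part, which is obeyed from some $n_0$.
So
\[
 h_n(c\res d)=c\res\phi(d)\qquad(n\geq n_0,\ \varnothing\neq d\subseteq B_n).
\]
Put $I_0=I\cup\Ev\cup m_{n_0}$ and
$I_{k+1}=I_k\cup\bigcup\{\phi(d):d\subseteq I_k\}$. If $d\subseteq B_n$ with
$n<n_0$, then $\phi(d)\subseteq I_0$. Hence $c\res I_{k+1}$ is computed
uniformly from $c\res I_k$ and $\vec H$. As $E\subseteq\bigcup_kI_k$, we get
$c\res E\in V_1[c\res I]$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:order}
For closed $E,E'$, we have $W_E\subseteq W_{E'}$ iff $E\subseteq^*E'$.
\end{lemma}
\begin{proof}
One direction is clear. Suppose $c\res E\in W_{E'}$. By
Lemma~\ref{lem:extension}(3) for $\Pp_{E'}$, there is
$\langle g_i,k_i:i\in E\rangle\in V$ with $c(i)=g_i(c\res(E'\cap k_i))$ for
$i\in E$. We may assume $k_i>i$. For $i\in E\setminus E'$ and $s\in[\kappa]^i$,
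use (N2) to find $A_s\in U$ such that
\[
 x(i)\neq g_i((s\cup x)\res E')
\]
for all $x\in[\kappa]^{[i,k_i)}$ with range in $A_s$. By \eqref{eq:diag},
$E\setminus E'$ is finite.
\end{proof}

\begin{lemma}\label{lem:subsets}
Assume $X\subseteq\kappa$ is in $V_2$. Then $V_1[X]=W_E$ for some closed $E$.
\end{lemma}
\begin{proof}
Each $X\cap c(2i)$ is in $V_1$, by Lemma~\ref{lem:extension}(1). Using a
well-ordering in $V_1$, we find an $\omega$-sequence of ordinals $y$ with
$V_1[X]=V_1[y]$. Write $y(i)=g_i(c\res k_i)$ as in
Lemma~\ref{lem:extension}(3). For each $n$ and $s\in[\kappa]^n$, apply (N3) to
all the functions $x\mapsto g_i(s\cup x)$ with $k_i>n$. This gives sets
$d_{s,i}\subseteq[n,k_i)$ and a single $A_s\in U$ which works for all these $i$.

By \eqref{eq:diag}, fix $n$ such that $c(l)\in A_s$ for all $l\geq n$, where
$s=c\res n$. If $k_i\leq n$, then $y(i)$ is determined by $s$. For the other
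$i$, a sequence of bijections in $V$ translates $y(i)$ into $c\res d_{s,i}$ and
back. So $V[y]=V[c\res I]$, where $I=\bigcup_id_{s,i}\in V$. Now apply
Lemma~\ref{lem:decode}.
\end{proof}

\subsection{The models generated by arbitrary sets of ordinals}
To pass to larger sets we need information about the quotient of $\Pp$ by $G_E$.
For Prikry and Magidor--Radin forcing, quotients and fresh sets were studied in
\cite{BG}. Our argument is a version of the familiar one which derives the
approximation property from the chain condition of a square.

\begin{lemma}\label{lem:nofresh}
Assume $E$ is closed, $\cf^V(\theta)>\kappa$, and $X\subseteq\theta$ is in
$V_2$. If $X\cap\beta\in W_E$ for all $\beta<\theta$, then $X\in W_E$.
\end{lemma}
\begin{proof}
Call $p^0,p^1\in\Pp$ \emph{matched} if their stems have the form $(s^0,q)$ and
$(s^1,q)$, with $s^0\res E=s^1\res E$.

\begin{claim}\label{claim:matched}
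Assume $\psi$ is a sentence of the forcing language of $\Pp_E$. Then matched
conditions cannot force opposite truth values for $\psi$ in $V[\dot G_E]$.
\end{claim}
\begin{proof}
By Corollary~\ref{cor:prikry}, some $\bar p=(s^0\res E,q',u)\in\Pp_E$ with
$q'\leq q$ decides $\psi$. For $i=0,1$, the condition $(s^i,q',\hat u)$ is
compatible with $p^i$, by fusion, and it forces $\bar p\in\dot G_E$, by
\eqref{eq:lift}. So neither $p^i$ forces the opposite of what $\bar p$ decides.
\end{proof}

Suppose that $p^*$ forces $\dot X$ to be a counterexample to the lemma. Fix
$\beta<\theta$. Choose $p\leq p^*$ and a $\Pp_E$-name $\tau_\beta$ with
$p\forces\dot X\cap\beta=\tau_\beta[\dot G_E]$. Since $p$ forces
$\dot X\notin V[\dot G_E]$, it cannot decide all the statements
$\gamma\in\dot X$ in the quotient of $\Pp$ by $\dot G_E$. So in some outer model
there are $\gamma_\beta<\theta$ and $\Pp$-generic filters $G^0,G^1$ containing
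$p$ such that
\[
 G^0_E=G^1_E,\qquad \gamma_\beta\notin\dot X[G^0],\qquad
 \gamma_\beta\in\dot X[G^1].
\]
The corresponding generic pairs have the same $\vec H$, and their sequences
agree on $E$. Take conditions below $p$ in $G^0$ and in $G^1$ forcing these two
facts about $\gamma_\beta$. Extend them inside their filters to a common length
$n$, and replace their second coordinates by a common extension in $H^n$. Thus
there are matched conditions $p^0_\beta,p^1_\beta\leq p$ in $V$ with
$p^0_\beta\forces\gamma_\beta\notin\dot X$ and
$p^1_\beta\forces\gamma_\beta\in\dot X$.

Make these choices in $V$ for all $\beta<\theta$. There are only $\kappa$ stems.
So there are $\beta,\beta'<\theta$ with $\gamma_\beta<\beta'$ such that
$p^i_\beta$ and $p^i_{\beta'}$ have the same stem, for $i=0,1$. Let $r^i$ be a
common extension of them with that stem. Then $r^0,r^1$ are matched, and they
force opposite truth values for $\gamma_\beta\in\tau_{\beta'}$. This contradicts
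Claim~\ref{claim:matched}.
\end{proof}

\begin{theorem}\label{thm:all}
Assume $X\in V_2$ is a set of ordinals. Then $V_1[X]=W_E$ for some closed $E$.
\end{theorem}
\begin{proof}
We argue by induction on the least $\theta$ with $X\subseteq\theta$. By
Lemma~\ref{lem:subsets}, we may assume that $\theta$ is a limit ordinal above
$\kappa$. For $\beta<\theta$, let $E_\beta$ be closed with
$V_1[X\cap\beta]=W_{E_\beta}$.

Suppose first that $\cf^{V_2}(\theta)>\kappa$. There are fewer than $\kappa$
closed sets, so some $E$ equals $E_\beta$ for unboundedly many $\beta$. By
Lemma~\ref{lem:nofresh}, $X\in W_E\subseteq V_1[X]$.

Otherwise $\cf^V(\theta)\leq\kappa$, by the chain condition. As $\kappa$ is
singular in $V_1$, there is a cofinal sequence
$\langle\theta_i:i<\mu\rangle\in V_1$ with $\mu<\kappa$. Working in $V_1[X]$ and
using \eqref{eq:abs}, choose $Y_i\subseteq\kappa$ with
$X\cap\theta_i\in V_1[Y_i]$, and code the sequence of the $Y_i$ by one set
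$Y\subseteq\kappa$. Fix in $V_1[Y]$ an enumeration of the subsets of $\theta$ in
that model, and let $S\in V_1[X]$ be the set of indices of the sets
$X\cap\theta_i$. By the $\kappa^+$-c.c., $S$ is covered by a set of size
$\kappa$ in $V$. So $S$ is coded over $V$ by some $Y'\subseteq\kappa$. Then
$V_1[X]=V_1[Y,Y']$, and Lemma~\ref{lem:subsets} applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:scheme} and~\ref{thm:main}]
Let $V_1$ and $V_2$ be as above. By Lemma~\ref{lem:decode}, $V_1=W_E$ for the
least closed set $E$, so $V_1$ is a generic extension of $V$. By
Lemma~\ref{lem:extension}, the two models have the same bounded subsets of
$\kappa$, and $\kappa=\aleph_\omega$ in both. In particular they agree on
cofinalities up to $\kappa$. Regular cardinals of $V$ above $\kappa$ remain
regular in both, by the chain condition. This gives (1) and (2), and (3) is
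clear. By Theorem~\ref{thm:all} and Lemma~\ref{lem:order}, the map
$E\mapsto W_E$ induces an isomorphism from $\cL(\phi)$ onto $\Int(V_1,V_2)$.
Each $W_E$ is generated over $V_1$ by the set $c[E]\subseteq\kappa$. This proves
Theorem~\ref{thm:scheme}, and Theorem~\ref{thm:main} follows by
Lemma~\ref{lem:lattice}.
\end{proof}

\begin{remark}\label{rem:other}
Clause (2) of Theorem~\ref{thm:main} may be replaced by $\kappa=\aleph_\alpha$,
for any $\alpha<\kappa$ of cofinality $\omega$. Write
$\alpha=\beta+\omega^\delta$ with $\delta\geq1$, and let
$\langle\gamma_n:n<\omega\rangle$ be cofinal in $\omega^\delta$. Use only
inaccessibles above $\alpha$, put
$\Q(\varnothing)=\Col(\aleph_{\beta+1},<\kappa)$, and in the $n$-th block
replace each $\Col(\nu^+,<\nu')$ by
\[
 \Col(\nu^+,2^\nu)\times\Col\bigl((2^\nu)^{+\gamma_n+1},<\nu'\bigr).
\]
This poset is again $\nu^+$-closed and $\nu'$-Knaster, and it behaves in the
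same way under unions and under restriction to $V_\rho$. Only these properties
were used outside the count of cardinals in Lemma~\ref{lem:extension}(2). By
Easton's lemma, the cardinals which survive in $(\nu,\nu']$ are now $\nu^+$,
those in $[(2^\nu)^+,(2^\nu)^{+\gamma_n+1}]$, and $\nu'$. Their order type is at
least $\gamma_n$ and less than $\omega^\delta$. These order types add up to
$\omega^\delta$, so $\kappa=\aleph_\alpha$.
\end{remark}

\section{Countable degree structures are well-founded lattices}

In this section we prove Theorem~\ref{thm:converse}. Let $V_1\subsetneq V_2$
satisfy its hypotheses, so that $\kappa=\aleph_\omega$, and put
$\cD=\cD_\kappa(V_1,V_2)$. All members of $\cD$ have the same cofinalities and
the same bounded subsets of $\kappa$. Consequently, if $M\in\cD$ and $Y\in M$
has size less than $\kappa$, then all subsets of $Y$ and all $\omega$-sequences
from $Y$ which lie in $V_2$ are in $M$. We use this without further mention.

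The cardinal $\kappa$ is a strong limit. Otherwise $V_1$ would contain an
injection of $\kappa$ into some $\pow(\aleph_n)$, which would turn $c$ into a
new subset of $\omega\times\aleph_n$. By enumerating the bounded subsets of
$\kappa$ in $V_1$, we see that each member of $\cD$ is generated over $V_1$ by a
countable subset of $\kappa$.

Put $\fc=2^{\aleph_0}$, and let $\fa$ be the set of regular cardinals in
$(\fc,\kappa)$. All ultrafilters on $\fa$, and all $\omega$-sequences of them,
are in $V_1$. For $M\in\cD$ put $\Pi_M=M\cap\prod\fa$.

\subsection{Some pcf results}
For $b\subseteq\fa$, $\pcf(b)$ is the set of cofinalities of the ultraproducts
$\prod b/\cU$, and $J_{<\lambda}$ is the ideal of all $b\subseteq\fa$ with
$\pcf(b)\subseteq\lambda$. Nonprincipal ultrafilters give cofinalities above
$\kappa$, so $\pcf(b)\setminus\kappa$ is not affected by finite changes of $b$.
We need the following theorems of Shelah \cite{Shelah}; see also \cite{AM} and
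\cite[Chapter 24]{Jech}.
\begin{enumerate}
\item[(P1)] If $\varnothing\neq Z\subseteq\pcf(\fa)$, then $\pcf(Z)$ has a
largest element, and each member of $\pcf(Z)$ is in $\pcf(Z_0)$ for some
countable $Z_0\subseteq Z$. Also $\pcf(\pcf(b))=\pcf(b)$ for $b\subseteq\fa$.
\item[(P2)] For each $\lambda\in\pcf(\fa)$ there is $b_\lambda\subseteq\fa$ with
$\max\pcf(b_\lambda)=\lambda$ and $\lambda\notin\pcf(\fa\setminus b_\lambda)$.
\item[(P3)] If $\lambda=\max\pcf(b)$, then $\prod b$ has a \emph{scale}, that
is, a $\lambda$-sequence which is increasing and cofinal modulo $J_{<\lambda}$.
\item[(P4)] If $\lambda>\fc$ is regular, then every $\lambda$-sequence of
ordinal functions on $\fa$ which is increasing modulo an ideal has a least upper
bound modulo that ideal.
\end{enumerate}

The first lemma is a theorem of ZFC. It is the pcf form of a result of
Arhangel'skii and Bella \cite{AB}, that countable tightness implies countable
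fan-tightness in countably compact regular spaces.

\begin{lemma}\label{lem:fan}
Assume $\lambda>\kappa$ and $a_0\supseteq a_1\supseteq\cdots$ are subsets of
$\fa$, none of them in $J_{<\lambda}$. Then there is $b\subseteq a_0$ such that
$b\notin J_{<\lambda}$ and $b\subseteq^*a_k$ for all $k$.
\end{lemma}
\begin{proof}
Suppose $\vec a=\langle a_k:k<\omega\rangle$ is a counterexample. Let $I$ be the
set of $b\subseteq\fa$ which are almost included in every $a_k$, so that
$I\subseteq J_{<\lambda}$. Put $Z=\bigcup_{b\in I}\pcf(b)\setminus\kappa$. It is
nonempty, since every $a_k$ is infinite. Let $\mu=\max\pcf(Z)$, and take a
countable $Z_0\subseteq Z$ with $\mu\in\pcf(Z_0)$. Any countably many members of
$I$ are almost included in a single one, so $Z_0\subseteq\pcf(b)$ for some
$b\in I$. Then $\mu\in\pcf(b)$. Hence $\mu=\max Z$ and $\mu<\lambda$.

Choose the counterexample so that $\mu$ is least. Since
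$b_\mu\in J_{<\lambda}$, the sequence $\langle a_k\setminus b_\mu:k<\omega\rangle$
is also a counterexample. Its set $Z$ is included in the previous one and omits
$\mu$, a contradiction.
\end{proof}

The next lemma adapts Shelah's analysis of the characteristic functions of
elementary submodels (see \cite{AM}) to a pair of models.

\begin{lemma}\label{lem:unbounded}
Assume $M\subsetneq M'$ are in $\cD$. Then some $f\in\Pi_{M'}$ is not pointwise
bounded by any member of $\Pi_M$.
\end{lemma}
\begin{proof}
Suppose not, and let $x\in M'$ be a countable subset of $\kappa$. We show that
$x\in M$, which is a contradiction. All pcf notions are computed in $M$. Fix in
$M$ a system of scales, one for each infinite $b\subseteq\fa$, and a sequence of
surjections $h_\beta:|\beta|\to\beta$ for $\beta<\kappa$.

In $M'$, take a continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$
of elementary submodels of a large $H(\theta)$, each of size $\fc$, with
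$N_\xi\in N_{\xi+1}$. Let $N_0$ contain the two objects just fixed and include
$\fc\cup x\cup\pow(\fa)$. Put $N=\bigcup_\xi N_\xi$. For regular $\lambda>\fc$
in $N_0$, put $\chi_\xi(\lambda)=\sup(N_\xi\cap\lambda)$ and
$\chi(\lambda)=\sup(N\cap\lambda)$. The ordinals $\chi_\xi(\lambda)$ belong to
$N$ and form a club in $\chi(\lambda)$. Intersecting it with a club of order
type $\omega_1$ from $M$, we get a set $C_\lambda\in M$ of order type $\omega_1$
which is a cofinal subset of $N\cap\lambda$.

We prove that $\chi\res b\in M$ for all $b\subseteq\fa$, by induction on
$\lambda=\max\pcf(b)$. For finite $b$ this is clear. Otherwise let
$\langle g_\alpha:\alpha<\lambda\rangle$ be the fixed scale on $b$, and let
$g\in M$ be the pointwise supremum of the $g_\alpha$ for $\alpha\in C_\lambda$.
Then $g\leq\chi$ on $b$. Put $b'=\{\mu\in b:g(\mu)<\chi(\mu)\}$. As $b'$ is
countable, there is $\xi$ with $g<\chi_\xi$ on $b'$. By our assumption,
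$\chi_\xi\res b$ is bounded by a function in $M$. So it is below some $g_\alpha$
modulo $J_{<\lambda}$. Since $\chi_\xi\res b\in N$, we may take $\alpha\in N$,
and then $\alpha\in C_\lambda$. But $g_\alpha<\chi_\xi$ on $b'$, so
$b'\in J_{<\lambda}$. By induction $\chi\res b'\in M$. On $b\setminus b'$ we
have $\chi=g$, so $\chi\res b\in M$.

Thus $\chi\res\fa\in M$. In $M$, choose a club $C'_\mu\subseteq\chi(\mu)$ of
order type $\omega_1$ for each $\mu\in\fa$. Let $Y\in M$ be the closure of
$\fc\cup\bigcup_\mu C'_\mu$ under $(\beta,\gamma)\mapsto h_\beta(\gamma)$, so
that $|Y|=\fc$. We check by induction on $n$ that $N\cap\aleph_n\subseteq Y$.
This is clear if $\aleph_n\leq\fc$. Let $\mu=\aleph_{n+1}\in\fa$ and
$\alpha\in N\cap\mu$. There is $\beta\in C'_\mu\cap N$ above $\alpha$, and
$\alpha=h_\beta(\gamma)$ for some $\gamma\in N\cap\aleph_n$. So $\alpha\in Y$.
Therefore $x\subseteq Y$, and $x\in M$.
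\end{proof}

\subsection{Canonical witnesses for proper inclusions}

\begin{definition}
Assume $M\subsetneq M'$ are in $\cD$. A \emph{witness} for $(M,M')$ is a pair
$(\cU,e)$, where $\cU$ is an ultrafilter on $\fa$ and $e\in\Pi_{M'}$ represents
the least element of $\Pi_{M'}/\cU$ which is strictly above all elements of
$\Pi_M/\cU$.
\end{definition}

Given $\cU$, the function $e$ is unique modulo $\cU$. Moreover
$e\res a\notin M$ for every $a\in\cU$.

For $f\in\prod\fa$, let $I_M(f)$ be the ideal of sets $b\subseteq\fa$ such that
$f<g$ on $b$ for some $g\in\Pi_M$. It contains the finite sets. If an
ultrafilter $\cU$ is disjoint from $I_M(f)$, then $f$ is strictly above all
members of $\Pi_M$ modulo $\cU$.

\begin{lemma}\label{lem:witness}
Every pair $M\subsetneq M'$ from $\cD$ has a witness.
\end{lemma}
\begin{proof}
Take $f$ from Lemma~\ref{lem:unbounded}. The ideal $I_M(f)$ is proper, so there
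is an ultrafilter $\cU$ disjoint from it. In $M$, take an increasing cofinal
sequence in $\Pi_M/\cU$ of regular length $\lambda$. Then $\lambda>\kappa$, and
$\lambda$ is regular in $M'$. By (P4) in $M'$, the sequence has a least upper
bound $e$. As $e\leq f$ modulo $\cU$, we may take $e\in\Pi_{M'}$.
\end{proof}

\begin{lemma}\label{lem:common}
Assume $(\cU_j,e_j)$ is a witness for $(M_j,M'_j)$, for each $j<\omega$. Assume
$W_k\in\cD$ and $M'_j\subseteq W_k$ whenever $k\leq j<\omega$. Then there are
sets $a_j\in\cU_j$ such that $\langle e_j\res a_j:j\geq k\rangle\in W_k$ for
every $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:abs}, the set $\{\Pi_M:M\in\cD,\ M\subseteq W_k\}$ belongs to
$W_k$. It is countable, because $\cD$ is. Hence
\[
 \langle(\Pi_{M_j},\Pi_{M'_j},\cU_j):j\geq k\rangle\in W_k.
\]
By the axiom of choice in $W_k$, there is $\langle e^k_j:j\geq k\rangle\in W_k$
such that each $(\cU_j,e^k_j)$ is a witness for $(M_j,M'_j)$. In $V_2$, put
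\[
 a_j=\{\mu\in\fa:e^k_j(\mu)=e_j(\mu)\text{ for all }k\leq j\}\in\cU_j.
\]
The sequence $\langle a_j:j<\omega\rangle$ is coded by a real, so it is in
$V_1$. For $j\geq k$ we have $e_j\res a_j=e^k_j\res a_j$, and the lemma follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:converse}}
The order $\cD$ has least element $V_1$ and largest element $V_2$, and
$V_1[X,X']$ is the join of $V_1[X]$ and $V_1[X']$. The following two lemmas
finish the proof.

\begin{lemma}\label{lem:meets}
Every sequence $\langle W_k:k<\omega\rangle$ from $\cD$ has a greatest lower
bound in $\cD$.
\end{lemma}
\begin{proof}
The set of lower bounds is countable, nonempty and directed. Suppose it has no
largest element. Then it has a cofinal chain
$M_0\subsetneq M_1\subsetneq\cdots$. Choose witnesses $(\cU_j,e_j)$ for
$(M_j,M_{j+1})$, and take sets $a_j$ from Lemma~\ref{lem:common}. Put
$y=\langle e_j\res a_j:j<\omega\rangle$, which is coded by a subset of $\kappa$.
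The model $W_k$ contains the tail of $y$ from $k$ on. It also contains each of
the first $k$ terms, since they lie in $M_k$. So $V_1[y]$ is a lower bound, and
hence $y\in M_j$ for some $j$. This contradicts $e_j\res a_j\notin M_j$.
\end{proof}

\begin{lemma}\label{lem:wellfounded}
There is no infinite strictly decreasing sequence in $\cD$.
\end{lemma}
\begin{proof}
Suppose $W_0\supsetneq W_1\supsetneq\cdots$, and let $M$ be the greatest lower
bound given by Lemma~\ref{lem:meets}. Then $M\subsetneq W_j$ for all $j$. Choose
witnesses $(\cU_j,e_j)$ for $(M,W_j)$, and take sets $a_j$ from
Lemma~\ref{lem:common}. Define $f_k\in\prod\fa$ by
\[
 f_k(\mu)=\sup\{e_j(\mu):j\geq k,\ \mu\in a_j\}.
\]
Then $f_0\geq f_1\geq\cdots$ and $\langle f_j:j\geq k\rangle\in W_k$. Since
$f_k\geq e_k$ on $a_k$, the ideals $I_M(f_k)$ are proper, and they increase with
$k$. Let $\cU$ be an ultrafilter disjoint from all of them.

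We compute pcf notions in $M$. Let $\lambda>\kappa$ be the cofinality of
$\Pi_M/\cU$. Then $b_\lambda\in\cU$ and $\cU\cap J_{<\lambda}=\varnothing$. Let
$\langle g_\alpha:\alpha<\lambda\rangle\in M$ be a scale on $b_\lambda$. For
each $\alpha$, the sets
\[
 a^\alpha_k=\{\mu\in b_\lambda:g_\alpha(\mu)<f_k(\mu)\}\qquad(k<\omega)
\]
belong to $\cU$ and form a decreasing sequence, which is in $M$. By
Lemma~\ref{lem:fan} in $M$, there is $b^\alpha\subseteq a^\alpha_0$ such that
$b^\alpha\notin J_{<\lambda}$ and $b^\alpha\subseteq^*a^\alpha_k$ for all $k$.
For $\aleph_n\in b^\alpha$, put
\[
 t^\alpha(\aleph_n)=\max\{k\leq n:\aleph_n\in a^\alpha_k\}.
\]
The function $t^\alpha:b^\alpha\to\omega$ is finite-to-one.

There are only $\fc$ possible pairs $(b^\alpha,t^\alpha)$, and $\lambda$ is
regular in $V_2$. So one pair $(b,t)$ occurs for unboundedly many
$\alpha<\lambda$. Define $f\in\prod b$ by $f(\mu)=f_{t(\mu)}(\mu)$. For each
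$k$, all but finitely many values of $f$ are computed from $t\in V_1$ and
$\langle f_j:j\geq k\rangle$. Hence $f\in W_k$ for all $k$, and so $f\in M$. On
the other hand, for unboundedly many $\alpha$ we have $g_\alpha<f$ everywhere on
$b$. As $b\notin J_{<\lambda}$, this contradicts the fact that
$\langle g_\alpha:\alpha<\lambda\rangle$ is a scale in $M$.
\end{proof}

\end{document}
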